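\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{Bcc $^4$He as a Dipole Condensate? A Rigorous Polarizability Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when the local electric dipoles of a quantum solid can acquire Off-Diagonal Long Range Order, as was proposed for bcc $^4$He. We consider Bose atoms with a hard core of diameter $\sigma$, carrying any number of $s$--$p$ transitions and double-well local modes, and coupled by the untruncated dipolar interaction. Neither the Born-Oppenheimer nor the Bogoliubov approximation is made. We prove that if the total static polarizability obeys $32\alpha<\sigma^3$, the dipoles do not order at any wavevector, whatever the density or crystal structure. This holds in the ground state and at all temperatures well below the electronic excitation energy. The polarizability of the helium atom satisfies the criterion. If the nuclear motion also polarizes the atoms directly, the ordered moment is at most proportional to this drive. The criterion follows from a general spectral condition whose threshold is optimal.
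\end{abstract}

\section{INTRODUCTION}

The large zero-point motion in bcc $^4$He has prompted a search for new kinds of order in this phase. Gov and Polturak \cite{gp} attached an electric dipole to the local motion of each atom. Gov \cite{gov} argued that these dipoles condense into a state with Off-Diagonal Long Range Order (ODLRO) and a three-component complex order parameter. The argument uses the quadratic Hamiltonian of Hopfield \cite{hopfield}, tuned to be gapless, and infers a condensate from a $1/k$ divergence of the occupation numbers. An optic-like branch was later observed \cite{markovich}, but it has also been explained without dipoles \cite{gazit}, so it does not settle the question.

Dipole order in dense atomic matter has been studied by mean-field theory and simulation \cite{herzfeld,turkevich,hall}. Rigorous work faces three obstacles. The interaction has both signs and is not absolutely summable, as the theory of quantum stabilization requires \cite{kargol}. The three components of an $s$--$p$ dipole do not commute. Finally, the atoms move and exchange.

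For classical spins the first obstacle is overcome by combining a Gaussian transformation with log-concavity, an idea of Brascamp and Lieb \cite{bl} developed by Bauerschmidt and Bodineau \cite{bb}. The closest result to ours is that of Manai and Warzel \cite{mw}. They bound the susceptibility of Ising spins in a transverse field under an optimal condition on the norm of the coupling matrix. There the coupled operators commute and the sites are fixed.

We follow the same general strategy and remove the other two obstacles. The new ingredient is that an $s$--$p$ atom in an arbitrary imaginary-time field moves as a damped point in hyperbolic space. This makes its partition function positive and bounds its response sharply. The outcome goes against the proposal of \cite{gov}: within the class of models defined below, dipolar forces cannot order atoms that have the polarizability of helium.

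\section{INTERACTING DIPOLES IN A QUANTUM SOLID}

We set $\hbar=1$ and take $N$ identical bosons at positions $R=({\bf r}_1,\dots,{\bf r}_N)$ in a bounded container of any shape. The wavefunction vanishes at the walls and whenever $|{\bf r}_i-{\bf r}_j|\le\sigma$.

The internal space of an atom is a tensor product over finitely many transitions $\nu$. Each has a lower state $|s\rangle$ and $n_\nu$ states $|p_a\rangle$ at energy $\Delta_\nu>0$. A {\em triplet} ($n_\nu=3$) is an electronic $s$--$p$ transition. A {\em doublet} ($n_\nu=1$) is a local mode along one axis, treated as a separate degree of freedom as in \cite{gp}. For each transition put
\begin{equation}
P=\sum_a|p_a\rangle\langle p_a|,\qquad Q_a=|s\rangle\langle p_a|+|p_a\rangle\langle s|,\qquad q_a=\sqrt{\Delta/2}\,Q_a .
\end{equation}
Note that $\sum_aQ_a^2=n-(n-1)P$. We collect the operators $q_a$ of atom $i$ in a vector $q_i$, and those of all atoms in $q$. The Hamiltonian is
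\begin{equation}
H=-\sum_i\frac{\nabla_i^2}{2m}+V(R)+H_0-\frac12\,q\cdot J(R)q-f(R)\cdot q,\qquad H_0=\sum_{i,\nu}\Delta_\nu P_{i\nu}. \label{ham}
\end{equation}
The potential $V$, the symmetric matrix $J$ and the vector $f$ are real, bounded and continuous in $R$, and they respect permutations of the atoms. They are otherwise arbitrary. The drive $f$ describes any direct polarization of the atoms by the nuclear configuration. Everything below also applies to clamped nuclei, for which the kinetic term is dropped and $R$ is fixed.

The dipole moment is ${\bf d}_i=\sum_{\nu,a}\mu_\nu{\bf e}_{\nu a}Q_{i\nu a}\equiv Sq_i$, with unit vectors ${\bf e}_{\nu a}$. The static polarizability tensor of the atom is
\[
SS^T=\sum_{\nu,a}\frac{2\mu_\nu^2}{\Delta_\nu}\,{\bf e}_{\nu a}{\bf e}_{\nu a}^T ,
\]
and we denote its largest eigenvalue by $\alpha$. The dipolar interaction corresponds to $J_{ij}=-S^TT_{ij}S$, where $T_{ij}=(1-3\hat{\bf r}_{ij}\hat{\bf r}_{ij}^T)/r_{ij}^3$ and $T_{ii}=0$.

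Its spectrum is bounded by Onsager's smearing argument \cite{onsager}. Spread classical dipoles ${\bf d}_i$ uniformly over the disjoint balls of diameter $\sigma$, producing a polarization field ${\cal P}$. Its electrostatic energy is $\frac12 d\cdot Td+4|d|^2/\sigma^3$. This energy equals $2\pi\int|{\cal P}_L|^2$, where ${\cal P}_L$ is the longitudinal part, so it lies between $0$ and $2\pi\int|{\cal P}|^2=12|d|^2/\sigma^3$. Hence $-8/\sigma^3\le T\le16/\sigma^3$, and for every allowed configuration
\begin{equation}
-16\alpha/\sigma^3\le J(R)\le 8\alpha/\sigma^3 . \label{ons}
\end{equation}

To test for order, take a real unit vector $w$ and a smooth real modulation $a({\bf r})$ with $|a|\le1$ and $|\nabla a|\le k$, for instance a plane wave. Define
\begin{equation}
A=\frac1{\sqrt N}\sum_ia({\bf r}_i)\,w\cdot q_i,\qquad
G(\tau)=\frac{{\rm Tr}\,\big(e^{-(\beta-\tau)H}Ae^{-\tau H}A\big)}{{\rm Tr}\,e^{-\beta H}} .
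\end{equation}
Long-range order of the dipoles, whether static or coherently oscillating, means that $\langle A^2\rangle$ is of order $N$ for some such $A$. We also need the quantities $\bar f^{\,2}=\langle|f|^2\rangle/N$, $E_*=\frac12\sum_\nu n_\nu\Delta_\nu$, $\|J\|=\sup_R\|J(R)\|$ and
\begin{equation}
D=E_*\Big(k^2/m+8(1+\|J\|)E_*+4\bar f\sqrt{E_*}\Big). \label{D}
\end{equation}

\medskip\noindent{\bf Theorem.} {\em Suppose $-c_-\le J(R)\le c_+$ for all $R$, with $c_\pm\ge0$. Let $\epsilon=2000\,e^{-\beta\Delta_p/6}$, where $\Delta_p$ is the lowest triplet energy ($\epsilon=0$ if there are no triplets). If
\begin{equation}
\theta=c_++\tfrac32c_-+\epsilon<1, \label{cond}
\end{equation}
then, with $\chi=1/(1-\theta)$,
\begin{align}
\int_0^\beta G(\tau)\,d\tau&\le\chi+\beta N\chi^2\bar f^{\,2}, \label{susc}\\
\langle A^2\rangle&\le N\chi^2\bar f^{\,2}+\chi/\beta+\sqrt{2\chi D/3}. \label{main}
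\end{align}
For the dipolar interaction one may take $\theta=32\alpha/\sigma^3+\epsilon$.}

\medskip
The last statement follows from (\ref{ons}). For $f=0$ the susceptibility and the structure factor of the dipoles are bounded independently of $N$, so there is no ODLRO. The ground state is obtained by letting $\beta\to\infty$ at fixed $N$. No lower bound on the doublet energies is required.

\section{ONE ATOM IN A FLUCTUATING FIELD}

Consider a single transition in a bounded, piecewise continuous field $h:[0,L]\to{\mathbb R}^n$. Let $U$ be the propagator over $[0,L]$ of
\begin{equation}
\dot\psi=(-\Delta P+h(\tau)\cdot Q)\psi , \label{lin}
\end{equation}
and let $Z[h]={\rm Tr}\,U$. We write $\|g\|^2=\int|g|^2d\tau$.

\medskip\noindent{\bf Lemma.} {\em Let $n=1$, or let $n=3$ and $L\Delta\ge8$. For all such fields $h,g$ we have $Z[h]\ge\frac12$ and
\begin{equation}
\big|\partial_\lambda^2\ln Z[h+\lambda g]\big|\le\frac2\Delta(1+\eta)\|g\|^2, \label{lemma}
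\end{equation}
where $\eta=0$ for $n=1$ and $\eta=2000\,e^{-L\Delta/4}$ for $n=3$.}

\medskip
The constant $2/\Delta$ is the ground-state susceptibility in zero field, so it cannot be lowered. Since $h$ is arbitrary, it suffices to prove (\ref{lemma}) at $\lambda=0$. We begin with the triplet.

\paragraph{Hyperbolic motion.}
Write $\psi=\psi_0(1,x)$ with $x\in{\mathbb R}^3$. Then $\dot\psi_0=(h\cdot x)\psi_0$ and
\begin{equation}
\dot x=-\Delta x+\xi_h(x),\qquad \xi_h(x)=h-(h\cdot x)x . \label{ric}
\end{equation}
On the sphere $|x|=1$ we have $x\cdot\dot x=-\Delta$, so the open unit ball is preserved. The matrices $Q_a$ generate Lorentz boosts. The flow of $\xi_h$ is therefore an isometry of the hyperbolic (Klein) metric
\[
|u|_x^2=\gamma_x^2|u|^2+\gamma_x^4(x\cdot u)^2,\qquad \gamma_x=(1-|x|^2)^{-1/2}.
\]
Under the damping $\dot x=-\Delta x$, $\dot u=-\Delta u$, the two terms of this metric decay at the rates $2\Delta\gamma_x^2$ and $4\Delta\gamma_x^2$. Direct substitution also gives
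\[
|\xi_g(x)|_x^2=\gamma_x^2\big(|g|^2-(g\cdot x)^2\big)\le\gamma_x^2|g|^2 .
\]
So if $u=\partial_\lambda x$ for a family of solutions in the field $h+\lambda g$, then $\rho=|u|_x$ obeys
\begin{equation}
\frac{d}{d\tau}\rho^2\le-2\Delta\gamma_x^2\rho^2+2\gamma_x|g|\rho . \label{rho}
\end{equation}

Taking $g=0$ shows that the map $x(0)\mapsto x(L)$ contracts hyperbolic distances by at least the factor $e^{-L\Delta}$. There is thus a unique periodic solution $x(\tau)$, which is smooth in $\lambda$ by the implicit function theorem. It gives an eigenvector of $U$ with eigenvalue $\Lambda=\exp\int h\cdot x\,d\tau$. If $M$ is the derivative of the period map at its fixed point, the other eigenvalues of $U$ are those of $\Lambda M$. Hence
\begin{equation}
Z=\Lambda(1+{\rm tr}\,M),\qquad |{\rm tr}\,M|\le3e^{-L\Delta}. \label{split}
\end{equation}
Equation (\ref{ric}) implies $\frac d{d\tau}\ln\gamma_x=h\cdot x-\Delta(\gamma_x^2-1)$. Integrating over the period gives $\Lambda\ge1$, and so $Z\ge\frac12$.

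\paragraph{The leading eigenvalue.}
The corresponding left eigenvector is proportional to $(1,y)$, where $y$ is the periodic solution of the time-reversed equation $-\dot y=-\Delta y+\xi_h(y)$. First-order perturbation theory gives
\[
\partial_\lambda\ln\Lambda=\int_0^LF\,d\tau,\qquad
F=\frac{g\cdot(x+y)}{1+x\cdot y}=g\cdot y+\frac{x\cdot\xi_g(y)}{1+x\cdot y}.
\]
With the periodic variations $u=\partial_\lambda x$ and $v=\partial_\lambda y$ we obtain
\begin{equation}
\partial_\lambda^2\ln\Lambda=\int_0^L(u\cdot\nabla_xF+v\cdot\nabla_yF)\,d\tau . \label{second}
\end{equation}

Let $C=\gamma_x\gamma_y(1+x\cdot y)\ge1$. This is the hyperbolic cosine of the distance between $x$ and $-y$. For any tangent vectors $u$ at $x$ and $u'$ at $y$,
\[
\big|(u\cdot\nabla_x)(u'\cdot\nabla_y)\ln C\big|\le|u|_x|u'|_y/C .
\]
To see this, move $x$ to the origin by an isometry acting on the pair $(x,-y)$. The left side is then $|u\cdot u'|$, while $C=\gamma_y$ and $|u'|_y\ge\gamma_y|u'|$. By the second expression for $F$, the choice $u'=\xi_g(y)$ gives
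\begin{equation}
|u\cdot\nabla_xF|\le\gamma_y|g|\rho/C . \label{mixed}
\end{equation}

The factors $\gamma_x,\gamma_y$ can be arbitrarily large in a strong field, but the damping grows with them. The equations of motion give $\frac d{d\tau}\ln(1+x\cdot y)=h\cdot(y-x)$, so the field cancels from the evolution of $C$:
\[
\dot C/C=\Delta(\gamma_y^2-\gamma_x^2).
\]
Combine this with (\ref{rho}) and (\ref{mixed}), and put $p=(\gamma_x+\gamma_y)\rho$. Then
\begin{align}
|u\cdot\nabla_xF|+\frac12\frac d{d\tau}\frac{\rho^2}C
&\le\frac1C\Big[(\gamma_x+\gamma_y)|g|\rho-\frac\Delta2(\gamma_x^2+\gamma_y^2)\rho^2\Big]\nonumber\\
&\le\frac1C\Big[|g|p-\frac\Delta4p^2\Big]\le\frac{|g|^2}\Delta .
\end{align}
The total derivative integrates to zero over the period. The other term of (\ref{second}) obeys the same bound by time reversal. Thus
\begin{equation}
|\partial_\lambda^2\ln\Lambda|\le2\|g\|^2/\Delta . \label{lead}
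\end{equation}

\paragraph{The thermal correction.}
We control ${\rm tr}\,M$ by continuing it to complex $\lambda$. Put $\psi=\Gamma\tilde\psi$, where $\Gamma(\tau)$ is the pure boost taking $(1,0)$ to $\gamma(1,x)$. Here $x$ is the periodic solution at $\lambda=0$ and $\gamma=\gamma_x$.

In this frame $|s\rangle\langle s|$ becomes the product of the column $\gamma(1,-x)$ and the row $\gamma(1,x)$. The remaining term $\Gamma^{-1}(h\cdot Q)\Gamma-\Gamma^{-1}\dot\Gamma$ is a Lorentz generator. Its boost part must be $\Delta\gamma^2x$, because the direction $(1,0)$ is invariant at $\lambda=0$. Up to a multiple of the identity, the generator of $\tilde\psi$ is therefore
\[
\begin{pmatrix}0&(2\Delta\gamma^2x+\lambda\tilde g)^T\\ \lambda\tilde g&-\Delta\gamma^2(1+xx^T)+\Omega+\lambda\Xi\end{pmatrix}.
\]
The matrix $\Omega$ is real and antisymmetric. The vector $\tilde g$ and the matrix $\Xi$ are the boost and rotation parts of $\Gamma^{-1}(g\cdot Q)\Gamma$. As in the Lorentz transformation of an electric field, $\tilde g=g_\parallel+\gamma g_\perp$ and $\|\Xi\|=\gamma|x\times g|$. Both are bounded by $\gamma|g|$.

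Write $\tilde\psi\propto(1,z)$ with $z\in{\mathbb C}^3$, so that
\[
\dot z=\big[-\Delta\gamma^2(1+xx^T)+\Omega+\lambda\Xi\big]z+\lambda\tilde g-\big[(2\Delta\gamma^2x+\lambda\tilde g)\cdot z\big]z .
\]
As long as $|z|\le\frac18$, this equation and its linearization give
\begin{align*}
\frac d{d\tau}|z|^2&\le-\frac32\Delta\gamma^2|z|^2+\frac{16}7\gamma|\lambda g||z|\le-\frac\Delta2|z|^2+\frac{4|\lambda g|^2}{3\Delta},\\
\frac d{d\tau}\ln|\delta z|&\le-\frac12\Delta\gamma^2+\frac54\gamma|\lambda g|\le-\frac\Delta4+\frac{25|\lambda g|^2}{16\Delta}.
\end{align*}
Restrict $\lambda$ to the disc $|\lambda|^2\|g\|^2\le\Delta/400$. A solution starting in $|z|\le\frac1{12}$ then satisfies $|z|^2\le\frac1{144}e^{-\Delta\tau/2}+\frac1{300}$. It stays in $|z|<\frac18$ and is back in $|z|<\frac1{12}$ at time $L$.

On this ball the derivative of the period map has norm at most $e^{1/256-L\Delta/4}<1$. The fixed point is therefore unique and holomorphic in $\lambda$. For real $\lambda$ it is real, so it is the periodic solution found above. Thus ${\rm tr}\,M$ extends holomorphically to the disc, where
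\[
|{\rm tr}\,M|\le3.02\,e^{-L\Delta/4}<\tfrac12,\qquad |\ln(1+{\rm tr}\,M)|\le5e^{-L\Delta/4}.
\]
Cauchy's estimate yields $|\partial_\lambda^2\ln(1+{\rm tr}\,M)|\le4000\,e^{-L\Delta/4}\|g\|^2/\Delta$ at $\lambda=0$. Together with (\ref{split}) and (\ref{lead}), this proves the Lemma for triplets.

\paragraph{Doublets.}
This case is essentially known \cite{dss}, and we include a short proof. In the basis $Q=\pm1$, $Z$ is the partition function of a classical Ising path on a circle. Jensen's inequality gives $Z[h]\ge Z[0]\ge1$.

For a positive $2\times2$ matrix $B$, define $K$ by $e^{4K}=B_{++}B_{--}/(B_{+-}B_{-+})$. Birkhoff's coefficient $\tanh|K|$ is submultiplicative and is unchanged by positive diagonal factors \cite{birkhoff}. For $e^{-t\Delta P}$ it equals $e^{-t\Delta}$. By Trotter's formula it is at most $e^{-t\Delta}$ for the propagator over a time $t$ in any field.

Consider the joint probabilities $p_{\pm\pm}$ of the path at two times separated by $t$. Their $K$ is the sum of those of the two arcs. Since $\sqrt{p_{++}p_{--}}+\sqrt{p_{+-}p_{-+}}\le\frac12$, the modulus of the covariance is
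\[
4|p_{++}p_{--}-p_{+-}p_{-+}|\le\tanh|K|\le e^{-t\Delta}+e^{-(L-t)\Delta}.
\]
The covariance is the kernel of the quadratic form in (\ref{lemma}). The last expression has integral at most $2/\Delta$, so Schur's test completes the proof.

\section{ABSENCE OF ODLRO AND CONDENSATION}

We now prove the Theorem. Applying the Feynman-Kac formula to the nuclei gives
\begin{equation}
{\rm Tr}\,e^{-\beta H}=\int d\omega\;W_\omega\big[f(R(\cdot))\big]. \label{fk}
\end{equation}
Here $\omega$ consists of a permutation $\pi$ and a continuous path $R(\tau)$ which closes up to $\pi$. The measure $d\omega$ includes $V$ and the hard cores, and it is positive for bosons. The factor $W_\omega[h]$ is the trace over internal states of $\pi$ times the imaginary-time propagator of $H_0-\frac12q\cdot J(R(\tau))q-h(\tau)\cdot q$. We claim that for every $\omega$ and all bounded, piecewise continuous $h,g$,
\begin{equation}
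W_\omega[h]>0,\qquad\big|\partial_\lambda^2\ln W_\omega[h+\lambda g]\big|\le\chi\|g\|^2 . \label{W}
\end{equation}

\paragraph{Fixed nuclear paths.}
Put $c=c_++c_-$ and $J'=J+c_-$, so that $0\le J'\le c$. This shift is compensated by replacing $H_0$ with
\[
H_0'=H_0+\tfrac12c_-\,q\cdot q={\rm const}+\sum_{i,\nu}\Delta_\nu'P_{i\nu}.
\]
Here $\Delta'=\Delta$ for doublets and $\Delta'=(1-c_-/2)\Delta$ for triplets. Condition (\ref{cond}) gives $c_-<\frac23$ and $\epsilon<1$. For triplets we therefore have $\Delta'>\frac23\Delta$ and $\beta\Delta'>8$.

Divide $[0,\beta]$ into slices of length $\delta$. On slice $j$, replace the interaction by the constant field $\phi=\delta^{-1/2}J'(R(j\delta))^{1/2}\zeta_j$, where the $\zeta_j$ are independent standard Gaussian vectors. By the Dyson expansion, the average of the propagator over this slice is
\[
1-\int_{\rm slice}(H_0'-h\cdot q)\,d\tau+\frac\delta2\,q\cdot J'(R(j\delta))q+O(\delta^{3/2}),
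\]
uniformly in $j$ at fixed $N$. The product of these averages converges to the exact propagator as $\delta\to0$.

For given $\phi$ the transitions are independent. Their trace with $\pi$ factorizes over transitions and over the cycles of $\pi$. A cycle of $l$ atoms contributes a factor $Z$ with $L=l\beta$, in the field obtained by joining the fields of these atoms end to end. All the factors are at least $\frac12$ by the Lemma. Up to a positive constant we have thus shown
\[
W_\omega[h]=\lim_{\delta\to0}{\mathbb E}_\zeta\,e^{\Phi[h+\phi]}>0,\qquad \Phi=\sum\ln Z .
\]

Recall that $q=\sqrt{\Delta/2}\,Q$, and note that $\eta\le\epsilon$ in every factor. The Lemma then bounds the modulus of the second derivative of $\Phi$ in a direction $g$ by $\kappa\|g\|^2$, where
\[
\frac{1+\epsilon}{1-c_-/2}\le\kappa\equiv\frac1{1-c_-/2-\epsilon},\qquad \frac1\kappa=\frac1\chi+c .
\]
Since $\|\phi\|^2\le c|\zeta|^2$, the Cauchy-Schwarz inequality gives
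\[
\kappa\|\lambda g+\phi\|^2\le\kappa\big(|\lambda|\|g\|+\sqrt c\,|\zeta|\big)^2\le\chi\lambda^2\|g\|^2+|\zeta|^2 .
\]
It follows that $\Phi[h+\lambda g+\phi]-\frac12|\zeta|^2-\frac12\chi\lambda^2\|g\|^2$ is jointly concave in $(\lambda,\zeta)$. By Pr\'ekopa's theorem \cite{prekopa}, marginals of log-concave functions are log-concave. Hence $\ln{\mathbb E}_\zeta e^\Phi-\frac12\chi\lambda^2\|g\|^2$ is concave in $\lambda$.

Averages of log-convex functions are log-convex, so $\ln{\mathbb E}_\zeta e^\Phi+\frac12\kappa\lambda^2\|g\|^2$ is convex. Both properties survive the limit $\delta\to0$, and $\kappa\le\chi$. This proves (\ref{W}).

Reversing the signs of all the $p$ states shows that $W_\omega[-h]=W_\omega[h]$. The gradient of $\ln W_\omega$ therefore vanishes at $h=0$. Let $\bar q_\omega(\tau)$ be this gradient at $h=f$. It is the mean value of $q$ for the given nuclear paths. Integrating the Hessian from $0$ to $f$ and using (\ref{W}), we find
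\begin{equation}
\|\bar q_\omega\|\le\chi\|f\| . \label{mean}
\end{equation}

\paragraph{Average over the nuclei.}
Add the source $-\lambda A$ to $H$ on an arc $I$ of the time circle, of length $\ell\le\beta$. In (\ref{fk}) this changes $f$ to $f+\lambda g$, where $g_i(\tau)=N^{-1/2}a({\bf r}_i(\tau))w$ on $I$ and $g=0$ elsewhere. In particular $\|g\|^2\le\ell$. Differentiating twice at $\lambda=0$ gives
\begin{equation}
\int_0^\ell\!\!\int_0^\ell G(|\tau-\tau'|)\,d\tau d\tau'
={\mathbb E}_\omega\Big[\partial_\lambda^2\ln W_\omega+\Big(\int_Ig\cdot\bar q_\omega\,d\tau\Big)^2\Big]. \label{decomp}
\end{equation}
The average is over the probability measure proportional to $W_\omega[f]\,d\omega$.

The first term is at most $\chi\ell$. The second is at most $\ell\int_I|\bar q_\omega|^2d\tau$, whose average over the position of $I$ is $\ell^2\|\bar q_\omega\|^2/\beta$. Using (\ref{mean}) and ${\mathbb E}_\omega\|f\|^2=\beta N\bar f^{\,2}$, we obtain
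\begin{equation}
\frac1{\ell^2}\int_0^\ell\!\!\int_0^\ell G(|\tau-\tau'|)\,d\tau d\tau'\le\frac\chi\ell+N\chi^2\bar f^{\,2}. \label{window}
\end{equation}
Since $G(\tau)=G(\beta-\tau)$, the choice $\ell=\beta$ proves (\ref{susc}).

\paragraph{Equal times.}
We pass to equal times by means of a double commutator, as in \cite{dls}. Write $G(\tau)=\int e^{-\tau E}{\cal S}(dE)$, where ${\cal S}$ is the positive spectral measure of $A$. Then
\begin{equation}
2\int E\,{\cal S}(dE)=\langle[A,[H,A]]\rangle\le D , \label{fsum}
\end{equation}
with the commutator understood as a quadratic form.

To check the inequality, note that $q_i\cdot q_i\le E_*$, so each term of $A$ has norm at most $\sqrt{E_*/N}$. These terms commute with each other and with their gradients. The kinetic energy therefore contributes $\sum_i|\nabla_iA|^2/m\le k^2E_*/m$. Each atom's part of $H_0$ has norm at most $2E_*$, so $H_0$ contributes at most $8E_*^2$. For a vector of operators put $\|Y\|=\|Y^\dagger\cdot Y\|^{1/2}$. Then
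\[
\|q\|\le\sqrt{NE_*},\qquad\|[A,q]\|\le2E_*,\qquad\|[A,[A,q]]\|\le4E_*^{3/2}/\sqrt N .
\]
By the Leibniz rule the interaction contributes at most $8\|J\|E_*^2$, and the drive at most $4\bar fE_*^{3/2}$. These four terms add up to (\ref{D}).

From $e^{-\tau E}\ge1-\tau E$ we get $G(\tau)\ge\langle A^2\rangle-D\tau/2$. Inserting this in (\ref{window}) gives
\[
\langle A^2\rangle\le N\chi^2\bar f^{\,2}+\chi/\ell+D\ell/6 .
\]
The choice $\ell=\min(\beta,\sqrt{6\chi/D})$ proves (\ref{main}) and completes the proof of the Theorem.

\paragraph{The threshold is optimal.}
Take clamped atoms with one triplet each, $f=0$, and $J_{ij}=c_0/N$ times the unit matrix for $i\ne j$. We may use $c_+=c_0$ and $c_-=c_0/N$, so in the ground state $\theta\to c_0$ as $N\to\infty$.

The product of the states $\sqrt{1-b}\,|s\rangle+\sqrt b\,|p_z\rangle$ has limiting energy $\Delta[b-c_0b(1-b)]$ per atom. For $c_0>1$ its minimum is $-\Delta(c_0-1)^2/(4c_0)$. Since $H\ge-(c_0/2N)|\sum_iq_i|^2$, the ground states satisfy
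\[
\liminf_{N\to\infty}\frac1{N^2}\Big\langle\Big|\sum_iQ_i\Big|^2\Big\rangle\ge\Big(1-\frac1{c_0}\Big)^2 .
\]
The dipoles are then ordered, so the number $1$ in (\ref{cond}) cannot be increased.

We do not claim that the constant $32$ is optimal for hard spheres. For comparison, the mean-field polarization catastrophe \cite{herzfeld} at close packing occurs at $\sigma^3\simeq5.9\,\alpha$.

\section{THE DIPOLES OF BCC $^4$He}

The helium atom has $\alpha=0.205$\,\AA$^3$ and $\Delta_p=21.2$\,eV, so $\epsilon<10^{-8000}$ below 2\,K. With the usual hard-core diameter $\sigma=2.14$\,\AA\ \cite{klv} we find
\[
\theta<0.67,\qquad\chi<3.1 .
\]
The criterion holds for every $\sigma\ge1.88$\,\AA. Since $V$ is arbitrary, it applies equally to the bcc, hcp and liquid phases, however anharmonic the nuclear motion may be.

For $f=0$ there is then no dipole condensate. For $f\ne0$, (\ref{main}) bounds the ordered moment per atom by $\sqrt\alpha\,\chi\bar f$, which vanishes with the drive. Moreover, (\ref{decomp}) shows that any term of order $N$ comes from $\bar q_\omega$, which is fixed by the nuclear paths. The dipoles can follow an order of the nuclei, but they have no coherence of their own.

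The local mode of \cite{gp,gov} consists of three doublets with energy $E_0\simeq7$\,K and moment $\mu$. It adds $\alpha_{loc}=2\mu^2/E_0$ to the polarizability. The Theorem excludes its condensation whenever $\alpha_{loc}<0.10$\,\AA$^3$, which is about half of the atomic value. For nuclei clamped on the bcc lattice we may take $\sigma$ to be the neighbor distance $3.57$\,\AA, and the range widens to $\alpha_{loc}<1.2$\,\AA$^3$. In these ranges the structure factor of the undriven mode stays bounded as $k\to0$. In the gapless Bogoliubov state it diverges as $E_0/E(k)$, where $E(k)$ is the excitation energy, together with the occupation number.

The gapless spectrum of \cite{gov} was obtained by imposing $E_0=-2X(0)$, where $X(0)$ is the dipolar lattice sum of the assumed pattern. The value $X(0)=-0.08\,\mu^2$\,\AA$^{-3}$ given in \cite{gp} then implies $\alpha_{loc}\simeq12$\,\AA$^3$. That model lies outside our criterion because it assigns to each atom some sixty times the polarizability of helium. Our application assumes that the polarizability in the solid stays near its atomic value. This is an empirical input, which dielectric measurements such as those of \cite{chan} can test directly.

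Even such a large coupling could only produce static order, in line with the result of Watanabe and Oshikawa \cite{wo}. Indeed, (\ref{fsum}) does not use (\ref{cond}), and by detailed balance its left side equals $2\int E\tanh(\beta E/2)\,{\cal S}(dE)$. From $\coth x\le1+1/x$ for $x>0$ we get $1-\cos Et\le(|t|+t^2/\beta)E\tanh(\beta E/2)$. In real time, therefore,
\[
\big\langle(A(t)-A)^2\big\rangle\le D\,(|t|+t^2/\beta).
\]
For bounded $\bar f$ the right side does not grow with $N$. No macroscopic dipole pattern can oscillate at the frequency $E_0$ in equilibrium, at any strength of the dipolar coupling.

\section{CONCLUSION}

We have replaced the Bogoliubov argument for dipole condensation by a rigorous necessary condition. At low temperatures, dipolar forces can order hard-core atoms of the kind (\ref{ham}) only if $32\alpha\ge\sigma^3$, up to an exponentially small thermal correction. The proof keeps the full dipolar tensor, the noncommuting dipole components, the nuclear motion and Bose exchange. Atoms with the polarizability of helium do not meet the condition.

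The result concerns the Hamiltonian (\ref{ham}), which we have not derived from the Coulomb problem. It does not exclude dipoles that merely follow a structural order of the nuclei, and it makes no statement about superfluidity of the atoms. Whether strongly polarizable $s$--$p$ atoms on the bcc lattice order under the dipolar interaction alone is not settled here.

\end{document}
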